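\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Truncation and the local structure of the mean-median map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Hoseana and Vivaldi on the shape of the limit function of the mean-median map near an X-point. Two iterations of the map act on the upper half of a set by a rule which is compatible both with increasing affine maps and with truncation at an arbitrary level. This reduces all orbits near an X-point to a single orbit of slopes, whatever the rank of the point. The argument also determines the limit function of $[0,x,1,1]$ without a computer.
\end{abstract}

\maketitle

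\section{Introduction}

Let $\xi_{n_0}=[x_1,\ldots,x_{n_0}]$ be a finite multiset of real numbers (from now on, a \textit{set}). The \textit{mean-median map} generates the sets $\xi_n=[x_1,\ldots,x_n]$, $n>n_0$, by the rule
\begin{equation}\label{eq:def}
x_1+\cdots+x_{n+1}=(n+1)\cM_n,\qquad n\geqslant n_0,
\end{equation}
where $\cM_n$ is the median of $\xi_n$. The orbit $(x_n)$ \textit{stabilises} if it is eventually constant, and its \textit{transit time} $\tau$ is then the least index greater than $n_0$ from which it is constant. The medians form a monotonic sequence. As in \cite{CM16}, we write $m$ for their limit; by \eqref{eq:def}, this is the limit of the orbit whenever the orbit converges.

Schultz and Shiflett \cite{SS} conjectured that orbits always stabilise. Chamberland and Martelli \cite{CM07} conjectured that, for the initial set $[0,x,1]$, the \textit{limit function} $m(x)$ is continuous, and they verified both statements near $x=\frac12$. Cellarosi and Munday \cite{CM16} did the same, by computer, near every fraction in $[\frac12,\frac23]$ with denominator at most $18$.

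Hoseana and Vivaldi \cite{HV} explained the shapes found in these computations. They regard the iterates as functions of $x$ and study the points where two such functions cross, the \textit{X-points}. Their main theorems \cite[sections 5.2 and 5.3]{HV} concern X-points satisfying a condition called tractability. If the rank of the point is at least $2$, then either $m$ follows a straight line until it reaches a certain auxiliary function, or it jumps to that function at once. If the rank is $1$, then the same dichotomy appears at a nearby secondary X-point. The proof in \cite{HV} follows two sequences of intervals of regularity through a flow chart with six cases, first for $[0,x,1,1]$ and then in general. For rank $1$, tractability is then established afresh on each side of the secondary point.

We show that both theorems come from one fact: \textit{the part of the dynamics lying below a given level does not depend on what lies above it}. Near an X-point, the relevant functions are straight lines through a common point for as long as they stay below the auxiliary function. After truncation at that function, only their slopes matter, and the slopes evolve independently of $x$. There is no need to locate the corners which the iteration creates above the auxiliary function.

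The paper is organised as follows. Section \ref{sec:prelim} puts the recursion in a convenient form (lemma \ref{lem:queue}) and recalls the terminology. Section \ref{sec:trunc} contains the truncation argument (lemma \ref{lem:trunc} and proposition \ref{prop:rays}). Section \ref{sec:0x11} illustrates it on $[0,x,1,1]$ (theorem \ref{thm:0x11}). In section \ref{sec:X}, whose theorems do not depend on that example, we prove the main results: theorem \ref{thm:high} for high rank and theorem \ref{thm:one} for rank $1$. We state tractability in the form in which the proof in \cite{HV} uses it. The wording printed there leaves out some degenerate configurations in which the dichotomy is false; we compare the two forms, and give the counterexamples, in section \ref{sec:path}.

Several ingredients are known. The two-step formula in lemma \ref{lem:queue} is in \cite[section 2.1]{HV} and \cite[section 2]{HV2}, and for the trapping of the median by a repeated element see \cite[theorem 2.4]{CM07}. The idea of rescaling the local dynamics and sending distant elements to infinity is that of the normal form \cite[section 6]{HV}, which applies close to the X-point. Our contribution is to make this comparison exact on the whole tractability domain by truncating, and to derive the structure theorems from it. No result of these papers is assumed in our proofs.

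\section{Preliminaries}\label{sec:prelim}

\subsection{Queues}
Subtracting consecutive instances of \eqref{eq:def} gives
\begin{equation}\label{eq:rec}
x_{n+2}=\cM_{n+1}+(n+1)(\cM_{n+1}-\cM_n),\qquad n\geqslant n_0.
\end{equation}
Thus $\cM_{n+1}\geqslant\cM_n$ implies $\cM_{n+2}\geqslant\cM_{n+1}$, and likewise for the reverse inequality. If $\cM_{n+1}=\cM_n$, then all terms from $x_{n+2}$ on equal $\cM_n$. Changing signs if necessary, we assume throughout, as in \cite{HV}, that the medians are non-decreasing in the region under study.

For odd $n\geqslant n_0$, the \textit{queue} $Q_n$ is the set of the $\frac{n+3}2$ largest elements of $\xi_{n+1}$. If $S$ is a finite set in $\mathbb R\cup\{\infty\}$ whose two least elements $a\leqslant b$ are finite, let $T_nS$ be obtained from $S$ by deleting $a$ and adjoining
$$
b+\tfrac n2(b-a)\qquad\text{and}\qquad b+\tfrac{n+2}2(b-a).
$$
Clearly $T_n$ commutes with increasing affine maps.

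\begin{lemma}\label{lem:queue}
Let $n\geqslant n_0$ be odd. The two least elements of $Q_n$ are $\cM_n$ and $\cM_{n+2}$, and $Q_{n+2}=T_nQ_n$, the new elements being
\begin{equation}\label{eq:two}
x_{n+2}=\cM_{n+2}+\tfrac n2(\cM_{n+2}-\cM_n),\qquad
x_{n+3}=\cM_{n+2}+\tfrac{n+2}2(\cM_{n+2}-\cM_n).
\end{equation}
If a number $y$ occurs twice in $Q_n$, then $m\leqslant y$.
\end{lemma}

\begin{proof}
The two least elements $a\leqslant b$ of $Q_n$ are the central elements of $\xi_{n+1}$. One of them is $\cM_n$, and their mean is $\cM_{n+1}\geqslant\cM_n$, so $a=\cM_n$. By \eqref{eq:rec}, $x_{n+2}=b+\frac n2(b-a)\geqslant b$. Hence $\cM_{n+2}=b$, and \eqref{eq:rec} gives $x_{n+3}=b+\frac{n+2}2(b-a)\geqslant b$. It follows that $Q_{n+2}=T_nQ_n$.

Suppose that $y$ occurs twice in $Q_n$. If $a<y$, then both copies pass to $Q_{n+2}$. If $a=y$, then $b=y$ and the orbit stabilises at $y$. By induction, no median exceeds $y$.
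\end{proof}

\subsection{Bundles and X-points}
The following notions are from \cite{HV}. A \textit{bundle} $\Xi_{n_0}=[Y_1,\ldots,Y_{n_0}]$ is a set of continuous piecewise-affine functions of $x$, with finitely many pieces on bounded intervals. Iterating pointwise, we obtain functions $Y_n$ and $\cM_n$ of the same kind, bundles $\Xi_n=[Y_1,\ldots,Y_n]$, queues $Q_n(x)$, and functions $m(x)$ and $\tau(x)$. We write $\wedge$ for the minimum; on sets it acts elementwise.

An \textit{X-point} $p$ is an isolated solution of an equation $Y_i=Y_j$. It is \textit{regular} if both functions are affine near $p$. Suppose that $t:=\tau(p)$ is finite, and call the members of $\Xi_{t-1}$ \textit{old}. Let $h$ be the least value greater than $Y_i(p)$ taken at $p$ by an old function. The X-point is \textit{active} if $h$ exists and $Y_i(p)\leqslant m(p)<h$. Its \textit{standard auxiliary function} $Y$ is then the minimum of the old functions which take the value $h$ at $p$. Its \textit{rank} on a given side is the number of old functions which coincide with $Y$ immediately on that side of $p$.

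The functions $Y_n$ with $n\geqslant t$ pass through the point $o:=(p,m(p))$. So do the medians $\cM_n$ with $n\geqslant t-1$: by \eqref{eq:def}, the quantity $(n+1)(\cM_n(p)-m(p))$ is independent of such $n$, and it vanishes once most elements of $\Xi_n(p)$ equal $m(p)$.

\section{Truncation}\label{sec:trunc}

\begin{lemma}\label{lem:trunc}
For every real $y$, the set $(T_nS)\wedge y$ is determined by $S\wedge y$.
\end{lemma}

\begin{proof}
If $S\wedge y$ has at least two elements less than $y$, then its two least elements are those of $S$, so we know which numbers are deleted and adjoined. Otherwise all elements of $T_nS$ are at least $y$, and $(T_nS)\wedge y$ consists of $|S|+1$ copies of $y$.
\end{proof}

Fix a point $o=(p,c)$, an open interval $J$ with $p$ as an endpoint, and a function $Y$ on $J$. Put
$$
R_s(x):=c+s\,|x-p|,\qquad s\in\mathbb R\cup\{\infty\}.
$$
We call $Z$ a \textit{ray} of slope $s$ (from $o$, truncated at $Y$) if $Z\wedge Y=R_s\wedge Y$ on $J$. In particular, any function $Z\geqslant Y$ is a ray of slope $\infty$.

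\begin{proposition}\label{prop:rays}
Suppose that, for some odd $k\geqslant n_0$, the queue $Q_k$ consists on $J$ of rays, at least two of which have finite slope. Let $S_k$ be the set of their slopes, and define
$$
S_{n+2}:=T_nS_n,\qquad s_n:=\min S_n,\qquad s:=\lim s_n\leqslant\infty\qquad(n\geqslant k\text{ odd}).
$$
Then on $J$ we have
\begin{equation}\label{eq:rays}
\cM_n\wedge Y=R_{s_n}\wedge Y\qquad\text{and}\qquad m\wedge Y=R_s\wedge Y.
\end{equation}
If $Y$ occurs twice in $Q_k$, then $m=R_s\wedge Y$.
\end{proposition}

\begin{proof}
Fix $x\in J$. The identity
$$
Q_n(x)\wedge Y(x)=\bigl(c+|x-p|\,S_n\bigr)\wedge Y(x)
$$
holds for $n=k$. It passes from $n$ to $n+2$ by lemma \ref{lem:trunc}, since $T_n$ maps $Q_n(x)$ to $Q_{n+2}(x)$ and $c+|x-p|\,S_n$ to $c+|x-p|\,S_{n+2}$. Taking minima, and then letting $n\to\infty$, we obtain \eqref{eq:rays}. If $Y$ occurs twice in $Q_k$, then $m\leqslant Y$ by lemma \ref{lem:queue}.
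\end{proof}

\section{The system $[0,x,1,1]$}\label{sec:0x11}

The following result is proved in \cite[section 4]{HV} with the help of one machine evaluation.

\begin{theorem}\label{thm:0x11}
The orbit of $[0,x,1,1]$ has transit time at most $63$ for every real $x$, and
$$
m(x)=\begin{cases}
\bigl(\frac12+194x\bigr)\wedge1&\text{if }x\geqslant0\\[2pt]
\bigl(\frac12-\frac{387}2x\bigr)\wedge1&\text{if }x<0.
\end{cases}
$$
\end{theorem}

\begin{proof}
Let $0<x<1$. Then $\cM_4=\frac{x+1}2$, $Y_5=\frac12+\frac32x$, $\cM_5=Y_5\wedge1$, and $Y_6\wedge1=(\frac12+\frac{13}2x)\wedge1$. So proposition \ref{prop:rays} applies to $Q_5=[Y_5,Y_6,1,1]$, with $o=(0,\frac12)$, $Y=1$ and $S_5=[\frac32,\frac{13}2,\infty,\infty]$.

Write slopes as $\frac32+\frac5{16}u$, so that the two finite ones are $u=0$ and $u=16$. For each $n$, the table gives the least number $u_n$ not yet deleted, and the pair
$$
u_n+\tfrac{n-2}2(u_n-u_{n-2}),\qquad u_n+\tfrac n2(u_n-u_{n-2})
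$$
adjoined by $T_{n-2}$. A dash means that both numbers exceed $616$; by lemma \ref{lem:trunc} their values are not needed.
$$
\begin{array}{rrc|rrc|rrc}
n&u_n&\text{pair}&n&u_n&\text{pair}&n&u_n&\text{pair}\\\hline
5&0&&25&448&-&45&558&-\\
7&16&56,\,72&27&464&-&47&565&-\\
9&56&196,\,236&29&466&493,\,495&49&567&614,\,616\\
11&72&144,\,160&31&493&-&51&569&-\\
13&144&540,\,612&33&495&526,\,528&53&571&-\\
15&160&264,\,280&35&502&-&55&576&-\\
17&196&466,\,502&37&526&-&57&612&-\\
19&236&576,\,616&39&528&565,\,567&59&614&-\\
21&264&530,\,558&41&530&569,\,571&61&616&-\\
23&280&448,\,464&43&540&-&63&616&616,\,616
\end{array}
$$
Thus $s_{61}=s_{63}=194$. Since $m\leqslant1$, we get $\cM_{61}=\cM_{63}=(\frac12+194x)\wedge1$, which proves the claim on $(0,1)$.

If $x=0$ then $\cM_4=\cM_5=\frac12$, and if $x\geqslant1$ then $\cM_4=\cM_5=1$. If $x<0$ we use the symmetry noted in \cite{HV}: the map $z\mapsto\frac{z-x}{1-x}$ sends $[0,x,1,1]$ to $[x',0,1,1]$ with $x'=\frac x{x-1}\in(0,1)$. Hence $\tau(x)=\tau(x')$ and $m(x)=x+(1-x)m(x')$.
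\end{proof}

\section{Dynamics near active X-points}\label{sec:X}

Let $p$ be an active X-point with transit time $t$ and standard auxiliary function $Y$, and let $o=(p,m(p))$. We work on the right of $p$; the left side is obtained by reflection. The point $p$ is \textit{tractable}, with index $\ell$ and domain $\cT=(p,p_*)$, if $\ell\geqslant t$ is odd and the following hold.
\begin{enumerate}
\item[\textbf{T1}] $\cM_\ell$ and $Y$ are affine on $\cT$, and $\cM_\ell(p_*)=Y(p_*)$.
\item[\textbf{T2}] Each old function either coincides with $Y$ on $\cT$ or does not meet $Y$ there.
\item[\textbf{T3}] If $Z\in\Xi_{\ell+1}$ passes through $o$ and $Z\geqslant\cM_\ell$ on $\cT$, then $Z$ has no corner in $\cT$ at which $Z<Y$.
\end{enumerate}
In \cite{HV} the index is chosen minimal; we do not need this. Since $\cM_\ell(p)<Y(p)$, condition \textbf{T1} gives $\cM_\ell<Y$ on $\cT$.

The point $p$ is \textit{dichotomic} on an interval $(p,q)$, on which $Y$ is affine, if one of the following mutually exclusive statements holds.
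\begin{enumerate}
\item[i)] For some $p_\infty\in(p,q]$, the graph of $m$ over $[p,p_\infty)$ is the segment from $o$ to $(p_\infty,Y(p_\infty))$, and $m=Y$ on $[p_\infty,q)$.
\item[ii)] $m=Y$ on $(p,q)$, so that $m$ is discontinuous at $p$.
\end{enumerate}
Equivalently, $m=R_s\wedge Y$ on $(p,q)$ for some $s\leqslant\infty$ with $R_s(q)\geqslant Y(q)$.

\subsection{X-points of high rank}

\begin{lemma}\label{lem:start}
Let $p$ be tractable. Then either $m=\cM_\ell$ on $\cT$, or the queue $Q_\ell$ consists on $\cT$ of those functions of $\Xi_{\ell+1}$ which are at least $\cM_\ell$ throughout $\cT$. In the second case these functions are rays from $o$ truncated at $Y$, and at least two have finite slope.
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $Y_{\ell+1}-\cM_\ell=\ell(\cM_\ell-\cM_{\ell-1})\geqslant0$. By \textbf{T1} and \textbf{T3}, this function has no corner at any of its zeros in $\cT$, so its zero set is both open and closed in $\cT$. If it vanishes identically, then $m=\cM_\ell$. Otherwise $\cM_{\ell-1}<\cM_\ell$ throughout $\cT$. At each point, at least $\frac{\ell-1}2$ members of $\Xi_\ell$ are at most $\cM_{\ell-1}$, and at least $\frac{\ell+1}2$ are at least $\cM_\ell$. This accounts for all members, so by continuity none of them changes side. The upper ones, together with $Y_{\ell+1}$, form $Q_\ell$.

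Let $Z$ be a member of $Q_\ell$, so that $Z(p)\geqslant m(p)$. If $Z(p)>m(p)$, then $Z$ is old. By the definition of $Y$ we have $Z\geqslant Y$ near $p$, and hence on $\cT$ by \textbf{T2}. So $Z$ is a ray of slope $\infty$.

If $Z(p)=m(p)$, then by \textbf{T3} the function $Z-Y$ is affine on each component of $\{x\in\cT:Z(x)<Y(x)\}$. Since $Z(p_*)\geqslant\cM_\ell(p_*)=Y(p_*)$, it vanishes at every endpoint of a component other than $p$. It cannot vanish at both ends of a component, so the only component is the one starting at $p$. Hence $Z$ is a ray of finite slope. This applies to $Y_{\ell+1}$ and to a member of $\Xi_\ell$ equal to $\cM_\ell$ near $p$.
\end{proof}

\begin{theorem}\label{thm:high}
A tractable X-point of rank at least $2$ is dichotomic on its tractability domain.
\end{theorem}

\begin{proof}
If $m=\cM_\ell$ on $\cT$, then i) holds with $p_\infty=p_*$. Otherwise proposition \ref{prop:rays} applies to $Q_\ell$, in which $Y$ occurs twice by \textbf{T2}. Hence $m=R_s\wedge Y$. As $R_s\geqslant m\geqslant\cM_\ell$ on $\cT$, we have $R_s(p_*)\geqslant Y(p_*)$.
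\end{proof}

\subsection{X-points of rank 1 and their auxiliary sequences}
By lemma \ref{lem:start} and proposition \ref{prop:rays}, formula \eqref{eq:rays} holds on $\cT$ for all odd $n\geqslant\ell$, whatever the rank. (If $m=\cM_\ell$, take every $s_n$ to be the slope of $\cM_\ell$.) The line $R_{s_n}$ meets $Y$ at a point $a_n\in(p,p_*]$, and $(a_n)$ is the \textit{auxiliary sequence} of $p$. On $(p,a_n)$ we have $Y>\cM_n$, so $Y$ belongs to $Q_n$ and $\cM_{n+2}\leqslant Y$ by lemma \ref{lem:queue}. By continuity,
\begin{equation}\label{eq:next}
\cM_{n+2}=R_{s_{n+2}}\wedge Y\qquad\text{on }[p,a_n].
\end{equation}

\begin{proposition}\label{prop:aux}
Let $p$ be tractable.
\begin{enumerate}
\item[i)] The sequence $(a_n)$ decreases strictly until, if ever, it becomes constant. It tends to $p$ if and only if $m$ is discontinuous from the right at $p$.
\item[ii)] We have $m(a_n)=Y(a_n)$ and $\tau(a_n)\leqslant n+2$, with equality if $a_n<a_{n-2}$.
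\item[iii)] If $a_{n+2}<a_n<p_*$, then $a_n$ is a local minimum of $m-Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The slopes $s_n$ are non-decreasing, and once two of them agree, so do all later ones. Moreover $a_n\to p$ exactly when $s=\infty$. So i) follows from \eqref{eq:rays}. By \eqref{eq:next}, $\cM_{n+2}=\cM_n=Y$ at $a_n$, so the orbit there stabilises by time $n+2$. If $a_n<a_{n-2}$, then $\cM_{n-2}<\cM_n$ at $a_n$, and \eqref{eq:two} gives $Y_{n+1}(a_n)>m(a_n)$. This proves ii). Finally, $m\geqslant Y$ on $[a_{n+2},p_*)$ by \eqref{eq:rays}, which gives iii).
\end{proof}

Suppose now that the auxiliary sequence becomes constant, with last three distinct terms $\dot p<\ddot p<\dddot p$. Then the orbit on $(p,\dot p)$ stabilises at the line $Y^*:=R_s$. We assume:
\begin{enumerate}
\item[\textbf{R}] The old functions, and the functions $Z$ to which \textbf{T3} refers, are affine on $(p,\dddot p)$.
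\end{enumerate}
For the old functions this is a stated hypothesis in \cite{HV}. For the others it is built into the definition of the auxiliary sequence given there, whose terms are introduced as endpoints of intervals on which these functions are affine.

\begin{theorem}\label{thm:one}
Let $p$ be a tractable X-point of rank $1$ as above, satisfying \textbf{\textup{R}}, and suppose that
$$
p':=\min\{x\in(\ddot p,\dddot p):Y_{\tau(\ddot p)}(x)=Y^*(x)\}
$$
exists.
\begin{enumerate}
\item[i)] Assume that each old function $Z$ other than $Y$ satisfies $Z(\ddot p)<Y(\ddot p)$ or $Z(p')>Y^*(p')$. Then $\ddot p$ is a regular active X-point. On its left it has standard auxiliary function $Y^*$ and rank at least $2$, and it is dichotomic on $(p,\ddot p)$.
\item[ii)] Assume also that $Y_{\tau(\dddot p)}$ crosses $Y^*$ in $(p',\dddot p)$. Then on its right, too, $\ddot p$ has standard auxiliary function $Y^*$ and rank at least $2$, and it is dichotomic on $(\ddot p,p')$.
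\end{enumerate}
\end{theorem}

\begin{proof}
Write $\dddot p=a_{k-2}$, $\ddot p=a_k$, $\dot p=a_{k+2}$, and $D:=R_{s_k}$. By proposition \ref{prop:aux}, $\tau(\ddot p)=k+2$ and $\tau(\dddot p)=k$. (If $k-2=\ell$, the latter holds because $Y_{\ell+1}-\cM_\ell$ is affine on $[p,\dddot p]$, zero at $p$ and positive inside, hence positive at $\dddot p$.) We shall show that
\begin{equation}\label{eq:star}
Q_k\text{ consists of }D,\ Y,\text{ two copies of }Y^*,\text{ and functions which are at least }Y^*
\end{equation}
on $(p,\ddot p)$ in case i), and also on $(\ddot p,p')$ in case ii).

On $(p,\dddot p)$ the medians $\cM_\ell,\cM_{\ell+2},\ldots,\cM_{k-2}$ are affine and less than $Y$, while $\cM_k=D\wedge Y$ by \eqref{eq:next}. Start from $Q_\ell$, whose members are affine by \textbf{R}, and apply lemma \ref{lem:queue} repeatedly. Each deleted median is an affine minimum of finitely many affine functions, hence one of them. So on $(p,\dddot p)$ the queue $Q_k$ is a fixed list of functions which includes $Y$. By \eqref{eq:two} all are affine except $Y_k$ and $Y_{k+1}$, and these two are affine on each side of $\ddot p$.

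The members of $Q_k$ through $o$ start with the finite slopes in $S_k$. One slope is $s_k$, and the others are at least $s_{k+2}=s$. Since $s_{k+4}=s$, the slope $s$ occurs twice in $S_{k+2}$. The two slopes adjoined by $T_k$ exceed $s$, so it occurs twice in $S_k$. The member of slope $s_k$ is $D$, because $Y_k$ and $Y_{k+1}$ exceed $\cM_k$ near $p$. A member $Z\neq Y$ not through $o$ is old and at least $Y$. By the assumption in i) it exceeds $Y^*$ at $p'$. It does so at $p$ as well, and hence on $[p,p']$. This proves \eqref{eq:star} on $(p,\ddot p)$.

In case ii), the function $Y_k-Y^*$ is affine on $[\ddot p,\dddot p]$ and vanishes in $(p',\dddot p)$. It is negative at $\dddot p$, where $Y_k=Y$. Hence $Y_{k+1}\geqslant Y_k>Y^*$ on $[\ddot p,p']$. So the two copies of $Y^*$ are among the affine members, and \eqref{eq:star} persists on $(\ddot p,p')$.

The lines $D$ and $Y$ cross at $o':=(\ddot p,m(\ddot p))$, which lies below $Y^*$. The members of $\Xi_{k+1}$ outside $Q_k$ are at most $\cM_k$, and $\tau(\ddot p)=k+2$. So \eqref{eq:star} shows that $\ddot p$ is regular and active, with standard auxiliary function $Y^*$ and rank at least $2$ on each side where \eqref{eq:star} holds. On such a side, \eqref{eq:star} also says that $Q_k$ consists of rays from $o'$ truncated at $Y^*$. Proposition \ref{prop:rays} gives $m=R'\wedge Y^*$, where $R'$ is a half-line from $o'$, possibly of infinite slope.

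It remains to check that $R'$ reaches $Y^*$ by the far end of the interval. On the left this holds because $m=Y^*$ on $[p,\dot p)$. On the right we have $Y<D<Y^*$, so \eqref{eq:star} and lemma \ref{lem:queue} give $R'\geqslant m\geqslant\cM_{k+4}=Y_{k+2}\wedge Y^*$. The last function equals $Y^*$ at $p'$.
\end{proof}

In the last application of proposition \ref{prop:rays} there are just two finite slopes. Hence, on each side covered by the theorem,
$$
m=\bigl((D\wedge Y)+\sigma\,|D-Y|\bigr)\wedge Y^*,
$$
where $\sigma\leqslant\infty$ is the limit of the least elements of $[0,1]$, $T_k[0,1]$, $T_{k+2}T_k[0,1],\ldots$. This is the limit of the normal form of order $k+2$ in \cite[section 6]{HV}. Like \cite{HV}, we leave open whether it is always finite.

\subsection{Pathologies}\label{sec:path}
We finish by comparing \textbf{T2} and \textbf{T3} with their printed versions in \cite[section 5.2]{HV}. Condition \textbf{T1} is unchanged.
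\medskip

\noindent i) \textit{Where the versions agree.} The printed \textbf{T2} forbids isolated intersections of $Y$ with old functions in $\cT$. It is the same as ours unless an old function runs along $Y$ on only a part of $\cT$.

The printed \textbf{T3} forbids corners below $Y$ for $Y_t,\ldots,Y_\ell$. Ours also concerns $Y_{\ell+1}$ and the old functions through $o$ which are not below $\cM_\ell$. The regularity of these functions is used tacitly in \cite{HV}, and it is usually automatic. If $\ell\geqslant n_0+2$, then \eqref{eq:two} gives
$$
Y_{\ell+1}-\cM_\ell=\tfrac{\ell}{\ell-2}(Y_\ell-\cM_\ell)\geqslant0,
$$
so a corner of $Y_{\ell+1}$ below $Y$ is a corner of $Y_\ell$ below $Y$.

As for the old functions, suppose that $t\geqslant n_0+2$ is odd; by lemma \ref{lem:queue}, an even transit time is at most $n_0+2$. Suppose also that $p$ is \textit{proper}, that is, only two old functions pass through the crossing. By \eqref{eq:rec} we have $\cM_{t-2}(p)=\cM_t(p)=m(p)$. So just to the right of $p$ these two functions are $\cM_{t-2}<\cM_t$, and $\cM_{t+2}=Y_t>\cM_t$ there. If $\ell>t$, then \textbf{T3} refers to neither of them. If $\ell=t$, then the description of $Q_\ell$ in lemma \ref{lem:start}, which uses \textbf{T3} only for $Y_{\ell+1}$, shows that the lower one stays below $\cM_t$. It also shows that the upper one is the only member of $Q_t$ which can equal $\cM_t$ at a point of $\cT$. The upper one is therefore $\cM_t$, which is affine. Thus the printed \textbf{T3} implies ours at every proper X-point with $t\geqslant n_0+3$.
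\medskip

\noindent ii) \textit{Where they differ.} None of our three additions can be dropped. In each example below, $0$ is an active X-point of right rank $2$ with $Y=1$. It satisfies the printed conditions, but it is not dichotomic on $\cT$.

\textit{An old function leaving $Y$.} Take $[-\phi,x,1,1+\phi]$ with $\phi=\max\{0,x-\frac1{10}\}$. Then $t=\ell=5$, $\cT=(0,\frac13)$, $Y_5=\frac12+\frac32x$ and $Y_6=\frac12+\frac{13}2x$. On $(\frac1{10},\frac13)$, lemma \ref{lem:queue} gives $\cM_7=1<\cM_9$, so $m>Y$.

\textit{A corner of $Y_{\ell+1}$.} Take $[-\frac32\psi,x-\psi,1,1]$ with $\psi=\max\{0,x-\frac1{1000}\}$. Then $t$, $\ell$, $\cT$ and $Y_5$ are as before, while $Y_6=\frac12+\frac{13}2x+\frac52\psi$. By lemma \ref{lem:trunc} and the table in section \ref{sec:0x11},
$$
m=\bigl(Y_5+\tfrac{616}{16}(Y_6-Y_5)\bigr)\wedge1=\bigl(\tfrac12+194x+\tfrac{385}4\psi\bigr)\wedge1,
$$
which has a corner below $Y$ at $\frac1{1000}$.

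\textit{A corner of an old function through $o$.} Take $[A,A,A,A,0,x,Z,Z,1,1]$ with $Z=2x\wedge\frac{x+1}2$ and $A=-\frac14(x+2Z+2)$. Then $t=\ell=11$, $\cT=(0,1)$, $Y_{11}=\frac{11}2x$ and $\cM_{11}=x$. The three least members of $Q_{11}$ are $x,Z,Z$. Hence $m=Z$, which has a corner below $Y$ at $\frac13$.

\end{document}
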